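\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\ovl}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Mult}{\operatorname{Mult}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremcite}{Theorem}
\renewcommand{\thetheoremcite}{\Alph{theoremcite}}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Dilations and complete $K$-spectral sets of hyponormal operators}
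\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any compact plane set and let $T$ be a hyponormal operator with
spectrum in $X$. We prove that $T$ has a rational dilation to the direct sum
of a normal operator with spectrum in $X$ and copies of a single operator
$T_X$ with self-commutator of rank at most one. This yields the optimal von
Neumann inequality for hyponormal operators on every compact set. On an open
set, the optimal bound is the multiplier norm for an explicit reproducing
kernel. We then characterize, by a geometric packing condition, the closed
quasidiscs that are (complete) $K$-spectral for all hyponormal operators
whose spectrum they contain. The condition holds for $C^1$ domains and for
polygons, and fails for some Lipschitz domains.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a bounded operator on a Hilbert space $H$, and let $X\subset\C$ be
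a compact set containing $\sigma(T)$. One calls $X$ a \emph{complete
$K$-spectral set} for $T$ when
\[
  \|F(T)\|\le K\|F\|_X,\qquad \|F\|_X=\max_{z\in X}\|F(z)\|,
\]
for all square rational matrix functions $F$ with poles outside $X$. If this
is required only for scalar $F$, then $X$ is \emph{$K$-spectral}. By theorems
of Arveson and Paulsen, the complete inequality holds for some $K$ exactly
when $T$ is similar to an operator having a normal dilation with spectrum in
$\partial X$; see \cite{Paulsen}.

The operator $T$ is \emph{hyponormal} if $[T^*,T]=T^*T-TT^*\ge0$. The spectrum
of a hyponormal operator need not be $1$-spectral
\cite{Clancey,Wadhwa,Hartman}, or even $K$-spectral
\cite[Section~4]{DEY}. On the other hand, Dritschel, Est\'evez and Yakubovich
\cite[Corollary~8]{DEY} proved that the closure of a domain satisfying an
exterior disk condition and a further regularity assumption is complete
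$K$-spectral for every hyponormal operator whose spectrum it contains. We ask
what replaces von Neumann's inequality on an arbitrary set, and where the
border between these two kinds of behavior lies.

Write $m$ for area measure divided by $\pi$. The \emph{exponential transform}
of a bounded measurable set $G$ is
\[
  E_G(z,w)=\exp\Big(-\int_G\frac{dm(\zeta)}{(\zeta-z)(\bar\zeta-\bar w)}\Big).
\]
If $X$ is compact and $m(X)>0$, there is an irreducible operator $T_X$, unique
up to unitary equivalence, such that $[T_X^*,T_X]=\langle\,\cdot\,,\xi\rangle\xi$
for some vector $\xi$ and
\begin{equation}\label{eq:det}
  \big\langle (T_X^*-\bar w)^{-1}\xi,\,(T_X^*-\bar z)^{-1}\xi\big\rangle
  =1-E_X(z,w)
\end{equation}
for large $z,w$. This is the hyponormal operator whose principal function is
the indicator of $X$; see \cite{CareyPincus,MartinPutinar,GPbook}. Its
spectrum lies in $X$. If $m(X)=0$, we let $T_X$ act on the zero space.

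Our first result says that $T_X$ is extremal among all hyponormal operators,
whatever the rank of their self-commutators.

\begin{theorem}\label{th:dilation}
Let $X\subset\C$ be compact and let $T$ be hyponormal with
$\sigma(T)\subset X$.
\begin{enumerate}
\item[$(i)$] For every rational matrix function $F$ with poles outside $X$,
\[
  \|F(T)\|\le\max\{\|F(T_X)\|,\ \|F\|_X\}.
\]
\item[$(ii)$] There are a Hilbert space $\mathcal E$, a normal operator $N$
with $\sigma(N)\subset X$ and an isometry $V$ such that
\[
  f(T)=V^*f\big((T_X\otimes I_{\mathcal E})\oplus N\big)V
\]
for every rational function $f$ with poles outside $X$.
\end{enumerate}
\end{theorem}

The bound in $(i)$ is optimal for every $F$, since $T_X$ and normal operators
are hyponormal. For the closed unit disk, $T_X$ is the unilateral shift, and
one recovers von Neumann's inequality for hyponormal contractions. It is
instructive to compare $(ii)$ with Putinar's extension of $T$ to a generalized
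scalar operator \cite{Putinar}. In $(ii)$ the spectrum stays in $X$, and the
non-normal part of the dilation is a multiple of an operator determined by $X$
alone.

On open sets the optimal bound can be described without operators. For a
bounded open set $\Om$, put
\begin{equation}\label{eq:k}
  k_\Om(z,w)=\lim_{R\to\infty}\frac1{R^2\,E_{B(0,R)\sm\Om}(z,w)},
  \qquad z,w\in\Om,
\end{equation}
where $B(z,r)$ is the open disk with center $z$ and radius $r$. This positive
definite kernel is the interior exponential transform of Gustafsson and
Putinar \cite{GP98,GPbook}. Let $\HH(\Om)$ be its reproducing kernel Hilbert
space and $\|\cdot\|_{\Mult(\Om)}$ the corresponding multiplier norm.

\begin{theorem}\label{th:mult}
For every bounded open set $\Om$ and every holomorphic matrix function $F$ on
$\Om$,
\[
  \sup\{\|F(T)\|:\ T\text{ hyponormal},\ \sigma(T)\subset\Om\}
  =\|F\|_{\Mult(\Om)} .
\]
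\end{theorem}

Next we turn this formula into a geometric test. A \emph{quasidisc} will mean
the image of the unit disk $\D$ under a quasiconformal homeomorphism of $\C$.
All Lipschitz Jordan domains are quasidiscs, as are many domains with
non-rectifiable boundary. Let $\theta(x,t)\in[0,2\pi]$ be the angular measure
of the part of the circle $|\zeta-x|=t$ that lies outside $\Om$.

\begin{condition}\label{cond}
There is a constant $C$ such that
\[
  \sum_j\exp\Big(-\frac1\pi\int_{r_j}^{r}\theta(x_j,t)\,\frac{dt}t\Big)\le C
\]
whenever $x,x_1,\dots,x_n\in\partial\Om$, $r\le2\diam\Om$, and the disks
$B(x_j,r_j)$ are pairwise disjoint and contained in $B(x,r)$.
\end{condition}

Along a straight piece of boundary one has $\theta=\pi$, and the sum is
$\sum r_j/r$. In general the condition limits the number of boundary points
near which the complement of $\Om$ is thin at many scales.

\begin{theorem}\label{th:quasi}
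For a quasidisc $\Om$, the following are equivalent.
\begin{enumerate}
\item[$(i)$] There is $K$ such that $\ovl\Om$ is a complete $K$-spectral set
for every hyponormal operator with spectrum in $\ovl\Om$.
\item[$(ii)$] $\ovl\Om$ is a $K$-spectral set for $T_{\ovl\Om}$, for some $K$.
\item[$(iii)$] $\Om$ satisfies Condition~\ref{cond}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:lip}
There is an absolute constant $\eps_0>0$ such that the statements of
Theorem~\ref{th:quasi} hold for
\begin{enumerate}
\item[$(a)$] every Jordan domain whose boundary is locally, after a rotation,
the graph of a function with Lipschitz constant at most $\eps_0$, and in
particular every $C^1$ Jordan domain;
\item[$(b)$] every Jordan domain bounded by a polygon.
\end{enumerate}
There is a Lipschitz Jordan domain for which they fail.
\end{theorem}

The earlier positive results known to us use hyponormality only through the
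estimate $\|(T-\la)^{-1}\|\le\dist(\la,\sigma(T))^{-1}$. For convex sets they
follow from the theorem of Delyon and Delyon \cite{Delyon}, now known to hold
with constant $2$; see \cite{LS,OpenAI} and the account in \cite{PT}. For
non-convex sets we refer to \cite{DEY}, to Crouzeix and Greenbaum \cite{CG},
and to Putinar and Tsikalas \cite{PT}, who give explicit constants for analytic
boundaries. These arguments rely on exterior tangent disks, which may be
absent in both cases of Theorem~\ref{th:lip}.

We use hyponormality differently. The difference $T\otimes I-I\otimes T_G$ is
hyponormal, and it is invertible if $G$ stays away from $\sigma(T)$. This gives
the operator inequality $E_G(T)\ge0$ of Lemma~\ref{lem:pos}, from which
Theorems~\ref{th:dilation} and~\ref{th:mult} follow. For
Theorem~\ref{th:quasi} we identify the norm of $\HH(\Om)$ with a weighted
Dirichlet norm. Under Condition~\ref{cond}, the latter is a weighted Hardy
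norm.

Section~\ref{sec:kernels} introduces the kernels and gives two examples.
Theorems~\ref{th:dilation} and~\ref{th:mult} are proved in
Section~\ref{sec:proofs12}. Section~\ref{sec:cited} lists the results from
harmonic analysis that we use, and Section~\ref{sec:lemmas} contains the kernel
estimates. Theorem~\ref{th:quasi} is proved in Section~\ref{sec:proof3}, and
Theorem~\ref{th:lip} in Section~\ref{sec:lip}.

\section{Test kernels}\label{sec:kernels}

\subsection{Preliminaries}

A \emph{kernel} on an open set $\Om$ is a scalar or matrix function
$\kappa(z,w)$, holomorphic in $z$ and in $\bar w$. We call it \emph{positive}
if it is positive semidefinite. In that case $\kappa(z,w)=\sum_i a_i(z)a_i(w)^*$
with $a_i$ holomorphic, and the series converges locally uniformly.

Recall that $\|F\|_{\Mult(\Om)}\le c$ if and only if
$(c^2-F(z)F(w)^*)k_\Om(z,w)$ is positive. Similarly, $f\in\HH(\Om)$ with
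$\|f\|\le c$ if and only if $c^2k_\Om(z,w)-f(z)\ovl{f(w)}$ is positive. Both
conditions survive pointwise limits of the functions and of the kernels.
Functions outside $\HH(\Om)$ are assigned infinite norm.

If $\sigma(T)\subset\Om$, the hereditary calculus \cite{Agler,AEM} is defined by
\[
  \kappa(T)=\frac1{4\pi^2}\oint\!\!\oint
  \kappa(z,w)\otimes(z-T)^{-1}(\bar w-T^*)^{-1}\,dz\,d\bar w,
\]
with contours in $\Om$ surrounding $\sigma(T)$. It is continuous under locally
uniform convergence, and it sends $a(z)\kappa(z,w)b(w)^*$ to
$a(T)\kappa(T)b(T)^*$. Therefore, for a scalar kernel $\kappa$,
\begin{equation}\label{eq:rule}
  \kappa(T)\ge0\ \text{ and }\ \kappa'\text{ positive}
  \quad\Longrightarrow\quad(\kappa\kappa')(T)\ge0 .
\end{equation}

We write $a\lesssim b$ if $a\le Cb$ with $C$ depending at most on $\Om$ and on
choices made once for $\Om$. The notation $a\asymp b$ means
$a\lesssim b\lesssim a$.

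\subsection{The exponential transform}

Outside $\ovl G$, the function $1/E_G$ is a positive kernel, being the
exponential of one. Also $E_{G\cup G'}=E_GE_{G'}$ for disjoint sets. For a disk
$B=B(a,r)$ one has the standard formulas
\begin{equation}\label{eq:disk}
  E_B(z,w)=1-\frac{r^2}{(z-a)(\bar w-\bar a)},\qquad
  E_B(z,w)=\frac{|z-w|^2}{r^2-(z-a)(\bar w-\bar a)},
\end{equation}
valid for $z,w\notin\ovl B$ and for distinct $z,w\in B$, respectively. Hence
the limit \eqref{eq:k} exists locally uniformly, and if $\Om\subset B(0,R)$,
then
\begin{equation}\label{eq:k2}
  k_\Om(z,w)=\frac1{(R^2-z\bar w)\,E_{B(0,R)\sm\Om}(z,w)}
  =\frac{E_\Om(z,w)}{|z-w|^2},
\end{equation}
the last expression being used for $z\neq w$. Consequently,
\begin{equation}\label{eq:mono}
  k_\Om=k_{\Om'}/E_{\Om'\sm\Om}\quad\text{on }\Om\times\Om,
  \qquad\text{if }\Om\subset\Om'.
\end{equation}

\subsection{Two examples from the literature}

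For $\Om=\D$, the kernel $k_\Om$ is the Szeg\H{o} kernel. For the annulus
$\Om=\{r<|z|<1\}$, formulas \eqref{eq:disk} and \eqref{eq:mono} give
\[
  k_\Om(z,w)=(1-z\bar w)^{-1}\big(1-r^2/(z\bar w)\big)^{-1}.
\]
The operator model for this kernel was studied by Bello and Yakubovich
\cite{BY}.

\begin{theoremcite}[Tsikalas \cite{Tsikalas}]
For this kernel, $\|f\|_{\Mult(\Om)}\le\sqrt2\,\|f\|_\infty$ for all
$f\in H^\infty(\Om)$, and $\sqrt2$ cannot be lowered.
\end{theoremcite}

By Theorem~\ref{th:mult}, $\sqrt2$ is therefore the best spectral constant of
an annulus for the hyponormal operators with spectrum inside it.

\section{Proofs of Theorems~\ref{th:dilation} and~\ref{th:mult}}
\label{sec:proofs12}

An open set will be called \emph{elementary} if it is a finite union of disks.
The first lemma is in substance known; compare \cite{GP98,GPbook}. We prove it
in the form that we need.

\begin{lemma}\label{lem:model}
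Let $U$ be elementary, and let $M=M_U$ be multiplication by $z$ on $\HH(U)$.
Then $M$ is bounded, $\sigma(M)\subset\ovl U$, and
$\|(M-\la)^{-1}\|\le\dist(\la,U)^{-1}$ for $\la\notin\ovl U$. Moreover,
$1\in\HH(U)$, $[M^*,M]=\langle\,\cdot\,,1\rangle1$, and for
$\la,\mu\notin\ovl U$,
\begin{align}
  \langle(M^*-\bar\mu)^{-1}1,(M^*-\bar\la)^{-1}1\rangle&=1-E_U(\la,\mu),
  \label{eq:A}\\
  \langle(M-\la)^{-1}1,(M-\mu)^{-1}1\rangle&=E_U(\la,\mu)^{-1}-1.
  \label{eq:B}
\end{align}
\end{lemma}

\begin{proof}
Put $k=k_U$ and $k_w=k(\cdot,w)$. By \eqref{eq:k2}, $(R^2-z\bar w)k$ is
positive if $U\subset B(0,R)$. If $B=B(\la,r)$ is disjoint from $U$, then
$E_Bk=k_{U\cup B}$ is positive. By \eqref{eq:disk}, $z/R$ and $r/(z-\la)$ are
thus contractive multipliers. This proves the first assertions.

On each of the disks $B(a,r)$ that make up $U$, \eqref{eq:mono} gives
$k(z,z)\le(r^2-|z-a|^2)^{-1}$. Hence $\|k_z\|$ is integrable over $U$, and
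$\HH(U)$ embeds continuously in $L^1(U)$. Put
\[
  \mathcal Cf(z)=\int_U\frac{f(\zeta)}{z-\zeta}\,dm(\zeta).
\]

Fix $w\in U$. Formula \eqref{eq:k2} extends $k_w$ continuously to $\C$.
Locally, $\log k_w$ is a holomorphic function plus the Cauchy transform of a
bounded function. So it belongs to $W^{1,2}_{\rm loc}$, and
$\dbar\log k_w=-\chi_{\C\sm U}/(\bar z-\bar w)$. It follows that
$h(z)=(\bar z-\bar w)k_w(z)=E_U(z,w)/(z-w)$ satisfies $\dbar h=\chi_Uk_w$.
Since $zh(z)\to1$ at infinity, Liouville's theorem yields
\begin{equation}\label{eq:cauchy}
  (\bar z-\bar w)k_w(z)=\mathcal Ck_w(z)\quad(z\in\C),
  \qquad\int_Uk_w\,dm=1 .
\end{equation}
The second identity says that the element $\int_Uk_s\,dm(s)$ of $\HH(U)$ is the
constant function $1$. Thus $\langle f,1\rangle=\int_Uf\,dm$.

The first identity says that $M^*f=\bar zf-\mathcal Cf$ on $U$ for $f=k_w$.
Both sides are continuous maps from $\HH(U)$ to $L^1(U)$, so this holds for all
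$f\in\HH(U)$. Therefore
\[
  [M^*,M]f=z\,\mathcal Cf-\mathcal C(zf)=\int_Uf\,dm=\langle f,1\rangle1 .
\]

We have $(M^*-\bar\mu)^{-1}1=\int_U(\bar s-\bar\mu)^{-1}k_s\,dm(s)$, and
\eqref{eq:cauchy} gives
\[
  \langle(M-\la)^{-1}k_s,1\rangle=-\mathcal Ck_s(\la)=\frac{E_U(\la,s)}{s-\la}.
\]
So the left side of \eqref{eq:A} equals
\[
  \int_U\frac{E_U(\la,s)}{(s-\la)(\bar s-\bar\mu)}\,dm(s).
\]
The function $g(s)=E_U(\la,s)$ is continuous on $\C\sm\{\la\}$, bounded near
$\la$ and tends to $1$ at infinity. Near $\la$ it is anti-holomorphic, and
$\partial g=\chi_U\,g/(s-\la)$ on $\C$. By the Cauchy--Pompeiu formula, the last
integral is $1-g(\mu)$. This proves \eqref{eq:A}.

Finally, put $P=M-\la$ and $Q=M^*-\bar\mu$. Then
$(PQ)^{-1}-(QP)^{-1}=(PQ)^{-1}[M^*,M](QP)^{-1}$. Let $a$ and $b$ be the left
sides of \eqref{eq:B} and \eqref{eq:A}. Applying this identity to $1$ and
pairing with $1$ gives $a-b=ab$, whence \eqref{eq:B}.
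\end{proof}

The next lemma is the main point of this section.

\begin{lemma}\label{lem:pos}
Let $T$ be hyponormal and let $G$ be a bounded measurable set with
$\ovl G\cap\sigma(T)=\emptyset$. Then $E_G(T)\ge0$.
\end{lemma}

\begin{proof}
Choose an elementary set $U\supset G$ with $\ovl U\cap\sigma(T)=\emptyset$.
Since $E_G=E_U/E_{U\sm G}$, by \eqref{eq:rule} it suffices to prove that
$E_U(T)\ge0$.

Let $M=M_U$. On $H\otimes\HH(U)$ consider $S=T\otimes I-I\otimes M$. The
spectra of $T$ and $M$ are disjoint, so $S$ is invertible, with
\[
  S^{-1}=\frac1{2\pi i}\oint(z-T)^{-1}\otimes(z-M)^{-1}\,dz
\]
for a contour that surrounds $\sigma(T)$ and not $\ovl U$. Define
$J:H\to H\otimes\HH(U)$ by $Jx=x\otimes1$. The mixed terms in $[S^*,S]$ cancel,
and therefore
\[
  S^*S=SS^*+[T^*,T]\otimes I+JJ^*\ \ge\ JJ^* .
\]
Hence $\|J^*S^{-1}\|\le1$, that is, $J^*S^{-1}S^{*-1}J\le I$. By the formula
for $S^{-1}$, the operator on the left is $\kappa(T)$, where
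\[
  \kappa(z,w)=\langle(z-M)^{-1}(\bar w-M^*)^{-1}1,1\rangle .
\]
By \eqref{eq:A}, $\kappa=1-E_U$. Thus $E_U(T)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mult}]
Let $T$ be hyponormal with $\sigma(T)\subset\Om$. Lemma~\ref{lem:pos} and
\eqref{eq:k} give $(1/k_\Om)(T)\ge0$. If $\|F\|_{\Mult(\Om)}\le c$, apply
\eqref{eq:rule} with $\kappa=1/k_\Om$ and $\kappa'=(c^2-F(z)F(w)^*)k_\Om$. We
obtain $c^2-F(T)F(T)^*\ge0$.

Conversely, let $U_n$ be an increasing sequence of elementary sets with
$\ovl U_n\subset\Om$ and union $\Om$. By Lemma~\ref{lem:model}, $M_{U_n}$ is
hyponormal with spectrum in $\Om$. Testing on kernel functions shows that
$F(M_{U_n})$ is multiplication by $F$. So if $c$ is the supremum in the
theorem, then $\|F\|_{\Mult(U_n)}\le c$ for all $n$. By \eqref{eq:mono},
$k_{U_n}\to k_\Om$ pointwise, and hence $\|F\|_{\Mult(\Om)}\le c$.
\end{proof}

\begin{lemma}\label{lem:limit}
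Let $X$ be compact. Let $U_n$ be elementary sets with
$\sup_{z\in U_n}\dist(z,X)\to0$ and $m(U_n\triangle X)\to0$. Then
$\sigma(T_X)\subset X$, and \eqref{eq:det} holds for all $z,w\notin X$. For
every free ultrafilter $\mathcal U$ and every rational matrix function $F$ with
poles outside $X$,
\[
  \|F(T_X)\|\le\lim_{\mathcal U}\|F(M_{U_n})\|
  \le\max\{\|F(T_X)\|,\|F\|_X\}.
\]
\end{lemma}

\begin{proof}
Let $M$ be the ultraproduct of the operators $M_{U_n}$, and let $\xi$ be the
class of the constant functions $1$, whose norms are $m(U_n)^{1/2}$. The
resolvent bound in Lemma~\ref{lem:model} gives $\sigma(M)\subset X$ and
$\|F(M)\|=\lim_{\mathcal U}\|F(M_{U_n})\|$. Moreover,
$[M^*,M]=\langle\,\cdot\,,\xi\rangle\xi$, and by \eqref{eq:A} the pair $(M,\xi)$
satisfies \eqref{eq:det} outside $X$.

The restriction of $M$ to the smallest reducing subspace containing $\xi$ is
irreducible, because any projection commuting with $M$ either fixes or
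annihilates $\xi$. By the uniqueness of $T_X$, this restriction is $T_X$. On
the orthogonal complement, $M$ is normal with spectrum in $X$. The assertions
follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dilation}]
Cover $X$ by finitely many disks of radius $1/n$ centered in $X$, and let $U_n$
be their union. For large $n$, Theorem~\ref{th:mult} gives
\[
  \|F(T)\|\le\|F\|_{\Mult(U_n)}=\|F(M_{U_n})\|.
\]
Now $(i)$ follows from Lemma~\ref{lem:limit}.

Let $N_X$ be a normal operator with spectrum $X$, and put $S=T_X\oplus N_X$. By
$(i)$, the unital map $f(S)\mapsto f(T)$ is well defined and completely
contractive. By the theorems of Arveson and Stinespring \cite{Paulsen}, there
are a unital representation $\pi$ of $C^*(S)$ and an isometry $V$ with
$f(T)=V^*f(\pi(S))V$.

Since $T_X$ is irreducible, the ideal generated by $[S^*,S]$ consists of the
compact operators on the first summand. Split $\pi=\pi_1\oplus\pi_2$, where
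$\pi_1$ is nondegenerate on this ideal and $\pi_2$ vanishes on it. Then
$\pi_1(S)$ is a multiple of $T_X$, and $\pi_2(S)$ is normal with spectrum in
$X$. This proves $(ii)$.
\end{proof}

\begin{remark}
For compact $G$, \eqref{eq:det} shows that $1-E_G(z,w)=u(z)u(w)^*$ for a
holomorphic row $u$ of norm less than $1$ outside $G$. Lemma~\ref{lem:pos} says
that $\|u(T)\|\le1$. In the language of \cite{DEY}, $u$ plays the role of a
test function, with values in a Hilbert ball instead of the disk.
\end{remark}

\section{Quasidiscs, weights and singular integrals}\label{sec:cited}

From now on, $\Om$ is a quasidisc, $\Gamma=\partial\Om$ and
$d(z)=\dist(z,\Gamma)$. We fix a Riemann map $\psi:\D\to\Om$. For an arc
$I\subset\T$, let $|I|\le1$ be its normalized length and $\zeta_I$ its center,
and put $z_I=(1-|I|)\zeta_I$. For $z\in\D$, let $I(z)$ be an arc with
$z_{I(z)}=z$.

\begin{theoremcite}[see \cite{Ahlfors,GH}]\label{th:B}
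The curve $\Gamma$ has area zero, and the following statements hold.
\begin{enumerate}
\item[$(a)$] There is $c>0$ such that, for $x\in\Gamma$ and $r\le5\diam\Om$,
both $B(x,r)\cap\Om$ and $B(x,r)\sm\ovl\Om$ contain disks of radius $cr$.
\item[$(b)$] Any $z,w\in\Om$ are joined in $\Om$ by a curve of length
$\lesssim|z-w|$.
\item[$(c)$] There are a neighborhood $\mathcal N$ of $\Gamma$ and a
bi-Lipschitz map $\la\mapsto\la^*$ from $\mathcal N\sm\Om$ into $\ovl\Om$ that
fixes $\Gamma$ pointwise. Consequently,
$|\la-\la^*|\asymp d(\la)\asymp d(\la^*)$.
\item[$(d)$] The map $\psi$ extends to a quasisymmetric homeomorphism of $\C$.
\end{enumerate}
\end{theoremcite}

The next statement is the weighted Littlewood--Paley inequality on the disk,
which holds for all $A_2$ weights.

\begin{theoremcite}[see \cite{GW,PW}]\label{th:C}
Let $W>0$ be an $A_1$ weight on $\T$; that is,
$|I|^{-1}\int_IW\le C\operatorname{ess\,inf}_IW$ for all arcs $I$. Then, for
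$g\in H^\infty(\D)$ and with constants depending only on $W$,
\[
  \int_\T|g|^2W\asymp|g(0)|^2+\int_\D|g'(z)|^2\Big(\int_{I(z)}W\Big)\,dm(z).
\]
\end{theoremcite}

\begin{theoremcite}[Carleson; see \cite{Garnett}]\label{th:D}
Suppose that the points $p_j\in\D$ have mutual hyperbolic distances at least
$c$, and that $\sum_{p_j\in B(\zeta,h)}(1-|p_j|)\le Ch$ for all $\zeta\in\T$
and $h>0$. Then any values of modulus at most $1$ can be interpolated at the
points $p_j$ by a function in $H^\infty(\D)$ whose norm is bounded in terms of
$c$ and $C$.
\end{theoremcite}

\begin{theoremcite}[Calder\'on \cite{Calderon}; see also \cite{Grafakos}]
\label{th:E}
There are absolute constants $\eps_1,C>0$ with the following property. Let
$A:\R\to\R$ be Lipschitz with $\eps=\|A'\|_\infty\le\eps_1$, and put
\[
  q(\sigma,s)=\frac1{s-\sigma}\arctan\frac{A(s)-A(\sigma)}{s-\sigma},\qquad
  Q_*g(\sigma)=\sup_{\rho>0}\Big|\int_{|s-\sigma|>\rho}q(\sigma,s)g(s)\,ds\Big|.
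\]
Then $\|Q_*g\|_p\le C\eps p\,\|g\|_p$ for $2\le p<\infty$.
\end{theoremcite}

This form is obtained by expanding the arctangent, using the bound
$(C\eps)^n$ for the $n$th Calder\'on commutator on $L^2$, and applying the
standard $L^p$ estimate for maximal Calder\'on--Zygmund operators.

\section{Auxiliary lemmas}\label{sec:lemmas}

For $x\in\C$ and $r>0$, define
\[
  e(x,r)=r^2\exp\int_{\Om\sm B(x,r)}\frac{dm(\zeta)}{|\zeta-x|^2}.
\]
For $r\le s$, polar coordinates give
\[
  \frac{e(x,r)}{e(x,s)}=\exp\Big(-\frac1\pi\int_r^s\theta(x,t)\frac{dt}t\Big)
  \in\big[(r/s)^2,1\big].
\]
If $|x-x'|\le r$, then $|\zeta-x|^{-2}-|\zeta-x'|^{-2}=O(r|\zeta-x|^{-3})$
outside $B(x,3r)$. Hence
\begin{equation}\label{eq:e}
  e(x,r)\asymp e(x',r')\qquad\text{if }r\asymp r'\text{ and }|x-x'|\lesssim r.
\end{equation}
In particular, Condition~\ref{cond} is equivalent to the inequality
\begin{equation}\label{eq:pack}
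  \sum_je(x_j,r_j)\lesssim e(x,r)
\end{equation}
for the same families of disks.

Put $\Om^-=\{\la\notin\ovl\Om:d(\la)<\diam\Om\}$. The definitions give
\begin{equation}\label{eq:diag}
  k_\Om(z,z)=\frac1{e(z,d(z))}\quad(z\in\Om),\qquad
  \frac1{E_\Om(\la,\la)}=\frac{e(\la,d(\la))}{d(\la)^2}\quad(\la\in\Om^-).
\end{equation}
We also write $\delta=\delta(z,w)=|z-w|+d(z)+d(w)$.

\begin{lemma}\label{lem:schur}
\begin{enumerate}
\item[$(i)$] For $z,w\in\Om$, one has $|k_\Om(z,w)|\asymp1/e(z,\delta)$. In
particular, each function $k_\Om(\cdot,w)$ is bounded.
\item[$(ii)$] Let $(V,\kappa)$ be either $(\Om,k_\Om)$ or $(\Om^-,1/E_\Om)$.
For bounded measurable $\gamma$ with compact support in $V$,
\[
  \Big|\iint\gamma(z)\ovl{\gamma(w)}\,\partial_z\dbar_w\kappa(z,w)\,dm(z)\,dm(w)\Big|
  \lesssim\int|\gamma(z)|^2\kappa(z,z)\,dm(z).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=B(0,R)\sm\Om$ with $R$ large if $V=\Om$, and let $Y=\Om$ if $V=\Om^-$.
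Put
\[
  \ell(z,w)=\int_Y\frac{dm(\zeta)}{(\zeta-z)(\bar\zeta-\bar w)},\qquad z,w\in V.
\]
Then $\kappa=\lim_{R\to\infty}R^{-2}e^\ell$ in the first case, and
$\kappa=e^\ell$ in the second. All the estimates below are uniform in $R$.

For $\zeta\in Y$ we have $|\zeta-z|+|\zeta-w|\ge\delta/2$, so one of these two
distances is at least $\delta/4$. The integrand is therefore bounded by
$4\delta^{-1}(|\zeta-z|^{-1}+|\zeta-w|^{-1})$, whose integral over
$B(z,2\delta)$ is $O(1)$. Outside that disk, the integrand is
$|\zeta-z|^{-2}+O(\delta|\zeta-z|^{-3})$. Thus
\begin{equation}\label{eq:ell}
  \ell(z,w)=\int_{Y\sm B(z,\delta)}\frac{dm(\zeta)}{|\zeta-z|^2}+O(1).
\end{equation}
Letting $R\to\infty$ gives the estimate in $(i)$. Boundedness follows, since
$e(z,\delta)\asymp e(w,\delta)\ge e(w,d(w))$.

By Theorem~\ref{th:B}$(a)$, $m(Y\cap B(z,t))\gtrsim t^2$ for
$2d(z)\le t\le\delta$. Hence, for some $\eta>0$ depending only on $\Om$,
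\[
  \int_{Y\cap B(z,\delta)}\frac{dm(\zeta)}{|\zeta-z|^2}
  \ge2\int_0^\delta m(Y\cap B(z,t))\frac{dt}{t^3}
  \ge4\eta\log\frac\delta{2d(z)} .
\]
By \eqref{eq:ell}, $|\kappa(z,w)|\lesssim\kappa(z,z)(d(z)/\delta)^{4\eta}$, and
the same holds with $z$ and $w$ interchanged.

Now differentiate $\ell$ under the integral sign. Split $Y$ into its parts in
$B(z,\delta/4)$, in $B(w,\delta/4)$, and outside both disks. On the last part,
$|\zeta-z|\asymp|\zeta-w|$. With $L_z=1+\log(\delta/d(z))$ and
$L_w=1+\log(\delta/d(w))$, we obtain
\[
  |\partial_z\ell|\lesssim\frac{L_z}\delta,\qquad
  |\dbar_w\ell|\lesssim\frac{L_w}\delta,\qquad
  |\partial_z\dbar_w\ell|\lesssim\frac{L_z+L_w}{\delta^2}.
\]
Since $\partial_z\dbar_we^\ell=e^\ell(\partial_z\dbar_w\ell+\partial_z\ell\,\dbar_w\ell)$,
these estimates give
\[
  \frac{|\partial_z\dbar_w\kappa(z,w)|}{\kappa(z,z)^{1/2}\kappa(w,w)^{1/2}}
  \lesssim\frac{L_zL_w}{\delta^2}\Big(\frac{d(z)d(w)}{\delta^2}\Big)^{2\eta}
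  \lesssim\frac{(d(z)d(w))^\eta}{\delta^{2+2\eta}} .
\]
The last expression is symmetric in $z,w$, and it is at most
$d(z)^\eta(|z-w|+d(z))^{-2-\eta}$. Its integral in $w$ is therefore bounded
uniformly in $z$. Schur's test proves $(ii)$.
\end{proof}

We now determine the norm of $\HH(\Om)$. The upper bound uses a pseudoanalytic
extension, in the manner of Dyn'kin \cite{Dynkin}.

\begin{lemma}\label{lem:dirichlet}
Let $z_0=\psi(0)$. For every $f\in H^\infty(\Om)$,
\[
  \|f\|_{\HH(\Om)}^2\asymp\mathcal D(f):=
  |f(z_0)|^2+\int_\Om|f'(z)|^2\,e(z,d(z))\,dm(z).
\]
\end{lemma}

\begin{proof}
Let $f\in\HH(\Om)$. The squared norm of the functional
$g\mapsto\int\gamma g'\,dm$ on $\HH(\Om)$ is the double integral in
Lemma~\ref{lem:schur}$(ii)$, with $\kappa=k_\Om$. Take
$\gamma=\chi_Z\ovl{f'}/k_\Om(z,z)$, where $Z\subset\Om$ is compact, and let $Z$
exhaust $\Om$. By \eqref{eq:diag}, this gives $\mathcal D(f)\lesssim\|f\|^2$.

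For the converse, first let $\gamma$ be bounded with compact support in
$\Om^-$, and put
\[
  f_\gamma(z)=\int\frac{\gamma(\la)}{(z-\la)^2}\,dm(\la).
\]
If $U\subset\Om$ is elementary, then differentiation of \eqref{eq:B} gives
\[
  \|f_\gamma\|_{\HH(U)}^2=\iint\gamma(\la)\ovl{\gamma(\mu)}\,
  \partial_\la\dbar_\mu\big(1/E_U\big)(\la,\mu)\,dm(\la)\,dm(\mu).
\]
Let $U$ increase to $\Om$. Then $k_U\to k_\Om$ pointwise, and $E_U\to E_\Om$
locally uniformly on $\Om^-\times\Om^-$. By Lemma~\ref{lem:schur}$(ii)$ and
\eqref{eq:diag},
\begin{equation}\label{eq:synth}
  \|f_\gamma\|_{\HH(\Om)}^2\lesssim
  \int|\gamma(\la)|^2\,\frac{e(\la,d(\la))}{d(\la)^2}\,dm(\la).
\end{equation}
By truncating $\gamma$ and passing to a pointwise limit, we extend
\eqref{eq:synth} to all bounded measurable $\gamma$ on $\Om^-$.

Now let $f\in H^\infty(\Om)$, and let $P$ be its primitive with $P(z_0)=0$. By
Theorem~\ref{th:B}$(b)$, $P$ is Lipschitz on $\ovl\Om$. We may assume that
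$\mathcal N\sm\ovl\Om\subset\Om^-$. Fix $\chi\in C_c^\infty(\mathcal N)$ equal
to $1$ near $\Gamma$, and extend $P$ to $\C$ by
\[
  P(\la)=\chi(\la)\big(P(\la^*)+(\la-\la^*)f(\la^*)\big),\qquad
  \la\in\mathcal N\sm\ovl\Om,
\]
and by zero outside $\mathcal N\cup\Om$. The extension is continuous. Outside
$\ovl\Om$ it is locally Lipschitz with bounded gradient, because
$d(z)|f'(z)|\le\|f\|_\infty$. Splitting a segment at its first and last points
in $\ovl\Om$ shows that $P$ is Lipschitz on $\C$.

The function $\gamma=\dbar P$ is bounded and vanishes almost everywhere outside
$\Om^-$. Differentiating the Cauchy--Pompeiu formula for $P$ gives
$f=-f_\gamma$ in $\Om$. Furthermore,
\[
  \gamma(\la)=\chi(\la)(\la-\la^*)f'(\la^*)\,\dbar\la^*
  +\dbar\chi(\la)\big(P(\la^*)+(\la-\la^*)f(\la^*)\big).
\]
The second term is supported at a fixed distance from $\Gamma$. It involves
only values of $f$ and $P$ on a fixed compact subset of $\Om$, so it is
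$\lesssim\mathcal D(f)^{1/2}$. By Theorem~\ref{th:B}$(c)$ and \eqref{eq:e}, the
contribution of the first term to \eqref{eq:synth} is
\[
  \lesssim\int_{\mathcal N\sm\ovl\Om}|f'(\la^*)|^2e(\la^*,d(\la^*))\,dm(\la)
  \lesssim\mathcal D(f).
\]
Hence $\|f\|^2\lesssim\mathcal D(f)$.
\end{proof}

\begin{lemma}\label{lem:pick}
For $p,q\in\D$, $a=\psi(p)$ and $b=\psi(q)$,
\[
  \frac{|k_\Om(a,b)|^2}{k_\Om(a,a)k_\Om(b,b)}\ge
  \frac{(1-|p|^2)(1-|q|^2)}{|1-p\bar q|^2}.
\]
\end{lemma}

\begin{proof}
Let $G=\ovl{B(0,R)}\sm\Om$. By \eqref{eq:det} and Lemma~\ref{lem:limit},
$E_G(z,w)=1-\langle u(z),u(w)\rangle$ for a holomorphic map $u$ from $\Om$ into
the open unit ball of a Hilbert space. The Schwarz--Pick lemma for this ball,
applied to $u\circ\psi$, shows that $E_G(a,a)E_G(b,b)/|E_G(a,b)|^2$ is at least
the right side of the claimed inequality. Let $R\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{th:quasi}}\label{sec:proof3}

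The implication $(i)\Rightarrow(ii)$ is trivial.

\begin{proof}[Proof that $(ii)$ implies $(iii)$]
By Theorems~\ref{th:dilation} and~\ref{th:mult},
$\|f\|_{\Mult(\Om)}\le K\|f\|_\infty$ for polynomials $f$. Since $\Om$ is a
Jordan domain, each $f\in H^\infty(\Om)$ is a pointwise limit of polynomials
bounded by $\|f\|_\infty$. So the inequality holds on $H^\infty(\Om)$.

Take disks $B(x_j,r_j)\subset B(x,r)$ as in Condition~\ref{cond}. By
Theorem~\ref{th:B}$(a)$, choose $a\in\Om\cap B(x,r)$ and
$a_j\in\Om\cap B(x_j,r_j/2)$ with $d(a)\asymp r$ and $d(a_j)\asymp r_j$. Put
$p_j=\psi^{-1}(a_j)$ and $\zeta_j=\psi^{-1}(x_j)$.

The disks $B(a_j,d(a_j))$ are disjoint, so the points $p_j$ are uniformly
separated in the hyperbolic metric, by Koebe's theorem. By quasisymmetry,
$|p_j-\zeta_j|\lesssim1-|p_j|$, and $\psi^{-1}(B(x_j,r_j))$ contains an arc of
$\T$ centered at $\zeta_j$ of length $\asymp1-|p_j|$. These arcs are disjoint.
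Thus Theorem~\ref{th:D} applies, with constants depending only on $\Om$.

For each choice of signs $\epsilon=(\epsilon_j)$, we obtain
$f_\epsilon\in H^\infty(\Om)$ with $f_\epsilon(a_j)=\epsilon_j$ and
$\|f_\epsilon\|_\infty\lesssim1$. Let $g=k_\Om(\cdot,a)/k_\Om(a,a)^{1/2}$, and
let $h_j$ be the average of $\epsilon_jf_\epsilon g$ over $\epsilon$. Then
$h_j(a_j)=g(a_j)$. By Bessel's inequality, $\sum\|h_j\|^2$ is at most the
average of $\|f_\epsilon g\|^2$. Hence
\[
  \sum_j\frac{|k_\Om(a_j,a)|^2}{k_\Om(a,a)k_\Om(a_j,a_j)}
  =\sum_j\frac{|h_j(a_j)|^2}{k_\Om(a_j,a_j)}\le\sum_j\|h_j\|^2\lesssim K^2 .
\]
We have $\delta(a_j,a)\asymp r$. By Lemma~\ref{lem:schur}$(i)$, \eqref{eq:e}
and \eqref{eq:diag}, the $j$th term on the left is comparable to
$e(x_j,r_j)/e(x,r)$. This proves \eqref{eq:pack}.
\end{proof}

\begin{proof}[Proof that $(iii)$ implies $(i)$]
For an arc $I\subset\T$, put
\[
  x_I=\psi(\zeta_I),\qquad r_I=\diam\psi(I),\qquad\omega(I)=e(x_I,r_I).
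\]
By quasisymmetry, $d(\psi(z_I))\asymp|\psi(z_I)-x_I|\asymp r_I$. So
\eqref{eq:e} gives
\begin{equation}\label{eq:omega}
  \omega(I)\asymp e\big(\psi(z_I),d(\psi(z_I))\big),\qquad
  \omega(2I)\asymp\omega(I).
\end{equation}
Here $2I$ is the concentric arc of twice the length, or $\T$ if $|I|\ge1/2$.

Let $I_j\subset I$ be arcs with disjoint interiors. The disks
$B(\zeta_{I_j},|I_j|)$ are disjoint. By quasisymmetry, their images contain the
disks $B(x_{I_j},cr_{I_j})$, for a fixed $c\in(0,1)$. The latter lie in
$B(x_I,2r_I)$, so \eqref{eq:pack} yields
\begin{equation}\label{eq:upper}
  \sum_j\omega(I_j)\lesssim\omega(I).
\end{equation}
Next let $J\subset I$, and apply Lemma~\ref{lem:pick} with $p=z_I$ and $q=z_J$.
Since $\delta(\psi(p),\psi(q))\asymp r_I$, the left side there is comparable to
$\omega(J)/\omega(I)$. The right side is $\gtrsim|J|/|I|$. Hence
\begin{equation}\label{eq:lower}
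  \frac{\omega(J)}{|J|}\gtrsim\frac{\omega(I)}{|I|},\qquad J\subset I.
\end{equation}

Let $\mu_n$ be the measure on $\T$ that spreads the mass $\omega(J)$ uniformly
over each dyadic arc $J$ of length $2^{-n}$. By
\eqref{eq:omega}--\eqref{eq:lower}, $\mu_n(I)\asymp\omega(I)$ whenever
$|I|\ge2^{2-n}$. A weak-star limit point $\mu$ therefore satisfies
$\mu(I)\asymp\omega(I)$ for all closed arcs $I$.

Let $W$ be the density of the absolutely continuous part of $\mu$. By
\eqref{eq:lower} and Lebesgue's differentiation theorem,
$W\gtrsim\omega(I)/|I|$ almost everywhere on $I$. Also
$\int_IW\le\mu(I)\lesssim\omega(I)$. Thus $W$ is an $A_1$ weight and
$\int_IW\asymp\omega(I)$.

The measure $|f'|^2\,dm$ is conformally invariant. So
Lemma~\ref{lem:dirichlet}, \eqref{eq:omega} and Theorem~\ref{th:C} give
\begin{equation}\label{eq:hardy}
  \|f\|_{\HH(\Om)}^2\asymp\int_\T|f\circ\psi|^2\,W,\qquad f\in H^\infty(\Om).
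\end{equation}
Summing over coordinates, we see that \eqref{eq:hardy} holds for $\C^s$-valued
$f$, with constants independent of $s$. Let $F$ be a bounded holomorphic
$s\times s$ matrix function, and let the coordinates of $g$ be linear
combinations of kernel functions. Such $g$ are dense in $\HH(\Om)\otimes\C^s$,
and they are bounded by Lemma~\ref{lem:schur}$(i)$. Applying \eqref{eq:hardy}
to $g$ and to $Fg$, we get
\[
  \|F\|_{\Mult(\Om)}\le K\|F\|_\infty,
\]
where $K\ge1$ depends only on $\Om$.

It remains to allow the spectrum to meet $\Gamma$. Let $U_n$ be elementary sets
increasing to $\Om$, with $\ovl U_n\subset\Om$. Since $m(\Gamma)=0$,
Lemma~\ref{lem:limit} applies with $X=\ovl\Om$. Together with
Theorem~\ref{th:mult}, it gives $\|F(T_{\ovl\Om})\|\le K\|F\|_{\ovl\Om}$ for
rational $F$ with poles outside $\ovl\Om$. Theorem~\ref{th:dilation}$(i)$
extends this bound to every hyponormal operator with spectrum in $\ovl\Om$.
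\end{proof}

\section{Lipschitz domains}\label{sec:lip}

\begin{proof}[Proof of Theorem~\ref{th:lip}]
All the domains in question are quasidiscs, so we only have to examine
Condition~\ref{cond}.

It suffices to verify \eqref{eq:pack} for $r\le r_0$, with any fixed $r_0>0$.
Indeed, $e(x,r)$ is bounded above and below for $x\in\Gamma$ and
$r_0\le r\le2\diam\Om$. Only boundedly many disjoint disks have $r_j\ge r_0/2$.
The others can be distributed among a fixed finite family of disks of radius
$r_0$ centered on $\Gamma$.

\emph{Case $(a)$.} Choose $r_0$ so that, in each disk $B(x,2r_0)$ with
$x\in\Gamma$, the domain is $\{s+it:t>A(s)\}$ after a rotation. Here $A$ is
defined on $\R$ and $\|A'\|_\infty\le\eps_0\le\min(1,\eps_1)$. Write
$x=s_0+iA(s_0)$ and $x_j=s_j+iA(s_j)$.

The exponent in Condition~\ref{cond} involves the integral of
$|\zeta-x_j|^{-2}\,dm$ over the part of an annulus lying below the graph.
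Replacing the annulus by the set $\{r_j<|s-s_j|<r\}$ changes this integral by
$O(1)$. In the notation of Theorem~\ref{th:E},
\[
  \int_{-\infty}^{A(s)}\frac{dt}{(s-s_j)^2+(t-A(s_j))^2}
  =\frac\pi{2|s-s_j|}+q(s_j,s).
\]
So the $j$th term in Condition~\ref{cond} is comparable to
\[
  \frac{r_j}r\exp\Big(-\frac1\pi\int_{r_j<|s-s_j|<r}q(s_j,s)\,ds\Big).
\]
Let $I=(s_0-2r,s_0+2r)$. We have $|q|\le|s-\sigma|^{-1}$ and
$|\partial_\sigma q|\lesssim|s-\sigma|^{-2}$. Hence the last integral has
modulus at most $Q_*\chi_I(\sigma)+O(1)$ for every $\sigma$ with
$|\sigma-s_j|<r_j/2$. These intervals are disjoint and lie in $I$. The sum in
Condition~\ref{cond} is therefore
\[
  \lesssim\frac1r\int_I\exp\big(Q_*\chi_I(\sigma)/\pi\big)\,d\sigma
  \lesssim1+\sum_{p\ge2}\frac{(C\eps_0p)^p}{p!},
\]
by Theorem~\ref{th:E}. The series converges if $\eps_0$ is small enough.

\emph{Case $(b)$.} Away from the vertices, $e(x,r)\asymp r$. Let $v$ be a
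vertex with exterior angle $\alpha\in(0,2\pi)$, and let $x\in\Gamma$ be close to
$v$. Then $\theta(x,t)=\pi$ for $t\le c|x-v|$, with some $c>0$. For small
$t\ge|x-v|$, we have $\theta(x,t)=\alpha+O(|x-v|/t)$. Hence, for small $r$,
\[
  e(x,r)\asymp r\,(|x-v|+r)^{\alpha/\pi-1}
  \asymp\int_{\Gamma\cap B(x,r)}|\zeta-v|^{\alpha/\pi-1}\,|d\zeta| .
\]
The last expression is the mass of $B(x,r)$ for a measure, so \eqref{eq:pack}
holds.

\emph{The counterexample.} Let $Z\subset[0,1]$ be the middle-thirds Cantor set
and $\beta=\log2/\log3$. For $L\ge1$, consider the Lipschitz domain
\[
  \Om=\{s+it:\ -1<s<2,\ -L\dist(s,Z)<t<1\}.
\]
Let $x\in Z$ and $\rho\le1$. The real part of any point of $B(x,\rho)\sm\Om$ is
within $\rho/L$ of $Z$. These real parts are covered by $O(L^\beta)$ intervals
of length $O(\rho/L)$. Thus $m(B(x,\rho)\sm\Om)\le CL^{\beta-1}\rho^2$, with $C$
absolute. Summing over triadic annuli, we find an absolute constant $C_0$ with
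\[
  \frac1\pi\int_{3^{-n}}^2\theta(x,t)\frac{dt}t\le C_0L^{\beta-1}n+\log4 .
\]
Let $x_j$ run over the left endpoints of the $2^n$ intervals of the $n$th
generation of $Z$. The disks $B(x_j,3^{-n})$ are disjoint and lie in $B(0,2)$.
For them, the sum in Condition~\ref{cond} is at least
\[
  \tfrac14\big(2\exp(-C_0L^{\beta-1})\big)^n .
\]
If $L$ is large, this tends to infinity with $n$.
\end{proof}

\begin{remark}
Case $(a)$ extends to domains bounded by finitely many disjoint $C^1$ Jordan
curves. Indeed, M\"obius transformations with pole outside the spectrum preserve
hyponormality. So the closed side of each boundary curve that contains the
domain is a complete $K$-spectral set. By the theorem of Douglas and Paulsen
\cite{DP}, the intersection of these sets is complete $K'$-spectral.
\end{remark}

Theorems~\ref{th:dilation} and~\ref{th:mult} require no regularity, but we have
obtained a geometric criterion only for quasidiscs. The following question
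remains open.

\begin{question}
Let $\Om$ be any bounded simply connected domain. Suppose that the sums
\[
  \sum_j\frac{|k_\Om(a_j,a)|^2}{k_\Om(a,a)k_\Om(a_j,a_j)}
\]
are bounded in terms of the interpolation constant of $(a_j)$, for all
$a\in\Om$ and all interpolating sequences $(a_j)$ of $H^\infty(\Om)$. Is every
function in $H^\infty(\Om)$ a multiplier of $\HH(\Om)$?
\end{question}

\end{document}
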